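# Complete Spacetime Information from Sums over Paths

Claude

*Autonomous unpublished manuscript*

## Abstract

Hartle defined the complete information about a closed quantum system as the least missing information in any of its decoherent sets of histories. In a generalized quantum theory this is bounded below by the information measure of the boundary conditions. He left open whether the bound can be reached by the alternatives of a sum over histories, even in usual quantum mechanics. We show that it is reached whenever the amplitudes of paths with given endpoints vary continuously and are not confined to a half-plane. A single exactly decoherent partition of the paths then determines the entire decoherence functional, for arbitrary initial and final conditions and for non-unitary evolution. For a particle in a smooth potential with bounded second and higher derivatives, positions at three times suffice. In usual quantum mechanics two times suffice, while one time leaves infinite missing information. For a connected finite configuration space we compute the missing information in paths for every Hamiltonian and state. It is the von Neumann entropy except for one explicit family of Hamiltonians, where the excess is the relative entropy of imaginarity and is at most $\log 2$.

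## I. Introduction

A density matrix $\rho$ leaves unspecified an amount of information

$$
{\cal S}(\rho)=-{\rm Tr}(\rho\log\rho). \tag{1.1}
$$

In usual quantum theory no more than this need be missing from a set of alternatives, because one may ask which eigenvector of $\rho$ describes the system. That question is posed at one moment of time, and it generally concerns an operator quite unlike position. It may be unavailable in a theory with a final condition, in a spacetime with closed timelike curves, or in a theory whose only alternatives are classes of paths.

Hartle [1], building on work with Gell-Mann, gave a definition of information suited to such theories. The boundary conditions enter a decoherence functional $D$ and have an information measure ${\cal S}(D)$. Each decoherent set of histories is assigned the largest value of this measure compatible with its decoherence and its probabilities. The minimum over all decoherent sets is the complete information $S_{\rm compl}$. The minimum over decoherent partitions of configuration space paths is $S({\rm soh})$. By construction,

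$$
S({\rm soh})\ \ge\ S_{\rm compl}\ \ge\ {\cal S}(D). \tag{1.2}
$$

When are these equalities? Hartle proved the second to be one in usual quantum mechanics. With initial and final conditions he expected equality generically, but argued that it might fail in degenerate cases. The first inequality he posed as an open question. For a particle he found infinite missing information in positions at one time, and gave reasons to expect a finite amount at several times. He also reported unpublished finite-dimensional examples, due to Connes, in which the first inequality is strict, and asked for the size of the difference.

Later work has mostly concerned the choice of measure. Kent [2] found errors in the evaluations of ${\cal S}(D)$ in [1] and in the arguments for conservation of information, and proved that the definition does reduce to (1.1) in usual quantum mechanics. Other entropies of histories were studied in [3,4]. Two further results are close to our methods. Craig [5] treated positive decoherence functionals in finite dimensions as semi-inner products, for which decoherent sets are orthogonal sets, and studied how such sets constrain the functional. Dowker, Johnston and Sorkin [6] showed that *linear combinations* of the branch vectors of classes of paths generate the usual Hilbert space of a particle. To settle (1.2) one needs the classes of a *single partition*, in which each path has weight zero or one, to decohere exactly and still carry all the information. We know of no earlier construction of such a partition.

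This paper supplies one. Section II reviews the definitions. Section III shows that the class operators of a partition of paths can be prescribed. Section IV applies this to a particle in usual quantum mechanics and finds that

$$
S({\rm soh})=-{\rm Tr}(\rho\log\rho) \tag{1.3}
$$

for every $\rho$, with two times the least number needed. Section V contains the main result: under two conditions on the path amplitudes, both inequalities (1.2) are equalities for every admissible $D$ and every choice of the measure ${\cal S}$. The result is therefore unaffected by the corrections in [2]. Section VI treats finite configuration spaces, classifies the exceptions, and evaluates the difference that Hartle asked for.

## II. Missing Information

A coarse-grained history $c_\alpha$ is represented by a bounded class operator $C_\alpha$ on a separable Hilbert space. The class of all histories is represented by the full evolution operator $U$, so that $\sum_\alpha C_\alpha=U$. Sets of histories may be countably infinite. Usual quantum mechanics has the decoherence functional

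$$
D(A,B)={\rm Tr}(A\rho B^\dagger). \tag{2.1}
$$

Time-neutral quantum mechanics [7] has

$$
D(A,B)={\cal N}\,{\rm Tr}(\rho^fA\rho^iB^\dagger), \tag{2.2}
$$

where $\rho^i$ and $\rho^f$ are bounded and positive, at least one has finite trace, and ${\cal N}$ is a normalization. The two functionals proposed for spacetimes with non-chronal regions [8,9] also have the form (2.2). There $U$ is a non-unitary operator $X$, which we take to have a bounded inverse, and $\rho^f$ is $I$ or $(XX^\dagger)^{-1}$.

We need only the properties these examples share. Say that $A_n\to A$ *boundedly* if the norms $\|A_n\|$ are bounded and both $A_n\to A$ and $A_n^\dagger\to A^\dagger$ strongly. Call $D$ *admissible* if

1. it is a Hermitian form on the bounded operators, linear in its first argument, with $D(A,A)\ge0$ and $D(U,U)=1$;
2. $D(A_n,A_n)\to0$ whenever $A_n\to0$ boundedly.

For (2.2), the second property follows by expanding the operator of finite trace in its eigenvectors. By the Schwarz inequality, an admissible $D$ is continuous under bounded convergence in both arguments, and hence under norm convergence.

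We call $A$ and $B$ *orthogonal* if $D(A,B)=0$, and $A$ *null* if $D(A,A)=0$. A null operator is orthogonal to every operator. A set of histories *decoheres* if its class operators are mutually orthogonal. Decoherence is exact throughout this paper.

Let ${\cal S}$ be any function on the admissible functionals that a theory allows. For (2.1) we take it to be (1.1). The missing information in a decoherent set is [1]

$$
S(\{c_\alpha\})=\sup\bigl\{{\cal S}(\tilde D):\ \tilde D(C_{\alpha'},C_\alpha)=D(C_{\alpha'},C_\alpha)\ \text{for all }\alpha',\alpha\bigr\}. \tag{2.3}
$$

Since $D$ is one of the competitors, (2.3) is at least ${\cal S}(D)$. It equals ${\cal S}(D)$ if $D$ is the only competitor.

Our alternatives will often occupy a short interval of time. Evolution outside it replaces $C$ by $U_fCU_i$, with $U_f$ and $U_i$ fixed and invertible. The form $D(U_fAU_i,U_fBU_i)$ is again admissible and determines $D$. We may therefore work on the short interval alone.

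## III. Sums over Restricted Sets of Paths

### A. Prescribing the class operators

Describe a history by its initial configuration $x$, its final configuration $y$, and intermediate variables $z$, each ranging over a standard $\sigma$-finite measure space. Let $a(x,z,y)$ be its amplitude. A measurable class $c$ has a kernel and a *weight*,

$$
C(y,x)=\int dz\,\chi_c\,a,\qquad M_c(y,x)=\int dz\,\chi_c\,|a|, \tag{3.1}
$$

where $\chi_c$ is its characteristic function.

Call $c$ *regular* if $M_c$ is square integrable. Its class operator is then Hilbert–Schmidt. By dominated convergence, every bounded convergence factor tending to one gives that same operator in the limit. The complement of a regular class is likewise unambiguous, with operator $U-C$. Every class used below is regular or the complement of a regular class.

We assume two things about the amplitudes, for almost every $(x,y)$.

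**(A)** There is a measurable function $r(z)\ge0$ whose level sets have measure zero, such that $\{r\le R\}$ has finite weight for every $R$.

**(B)** There are measurable functions $\kappa(x,y)\in(0,1]$ and $\mu(x,y)\in(0,\infty]$ such that, for every angle $\theta$, the set

$$
\Gamma_\theta=\{z:\ {\rm Re}(e^{-i\theta}a)\ge\kappa|a|\} \tag{3.2}
$$

has weight at least $\mu$.

Condition (A) lets paths be collected in continuously variable amounts. Condition (B) says quantitatively that their amplitudes lie in no half-plane. We now show:

*If the kernels $F_1,F_2,\dots$ satisfy $(2/\kappa)\sum_\alpha|F_\alpha|\le\mu$ almost everywhere, there are disjoint classes $c_\alpha$ with*

$$
C_\alpha=F_\alpha,\qquad M_{c_\alpha}\le 2|F_\alpha|/\kappa. \tag{3.3}
$$

The argument is that of Riemann's rearrangement theorem, carried out for each pair of endpoints. It is also a constructive relative of Lyapunov's convexity theorem [10].

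Fix $(x,y)$ and set $\zeta_0=F_1(y,x)$. Given a remainder $\zeta_n\ne0$, collect the unused points of $\Gamma_{\arg\zeta_n}$ with $r(z)\le R$, where $R$ is the least value for which their weight is $\kappa|\zeta_n|$. The weight is continuous in $R$ by (A). The total amplitude $v_n$ of these points obeys

$$
|v_n|\le\kappa|\zeta_n|,\qquad {\rm Re}(v_n\bar\zeta_n)\ge\kappa^2|\zeta_n|^2 .
$$

The new remainder $\zeta_{n+1}=\zeta_n-v_n$ therefore satisfies

$$
|\zeta_{n+1}|^2\le(1-\kappa^2)|\zeta_n|^2. \tag{3.4}
$$

We stop if a remainder vanishes. The union of all the collected sets has amplitude $\zeta_0$, and its weight is at most

$$
\frac{\kappa|\zeta_0|}{1-\sqrt{1-\kappa^2}}=\frac{1+\sqrt{1-\kappa^2}}{\kappa}\,|\zeta_0|<\frac{2|\zeta_0|}{\kappa}. \tag{3.5}
$$

This union defines $c_1$ at $(x,y)$. We then treat $F_2,F_3,\dots$ in turn, always with unused points.

By (3.5), the weight used up to and including any step is less than $\mu$, so (B) guarantees that the step is possible. Each $R$ is a measurable function of $(x,y)$ by Tonelli's theorem, so the classes are measurable. This proves (3.3).

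### B. Particles and lattice fields

Let $H=p^2/2m+V(q)$ on $\mathbb R^\nu$, with $V$ smooth and each of its derivatives of order two or more bounded. Fujiwara [11] proved that for small $\tau>0$ the kernel of $e^{-iH\tau}$ is

$$
K(y,x)=\Bigl(\frac{m}{2\pi i\tau}\Bigr)^{\nu/2}b(y,x)\,e^{iW(y,x)}, \tag{3.6}
$$

where $W$ is the classical action and $b$ and $W$ are smooth. As $\tau\to0$, $b\to1$ uniformly, and the second derivatives of $W-m|y-x|^2/2\tau$ stay uniformly bounded. Fix $\tau$ so small that $|b-1|\le1/10$ and the Hessian of this difference has norm at most $m/2\tau$.

Let $x,z,y$ be the positions at times $0,\tau,2\tau$. Summing over the rest of the path gives $a=K(y,z)K(z,x)$. A regular class can be approximated by finite unions of boxes in $(x,z,y)$. Its operator is thus a norm limit of sums of chains of position projections, as in [1].

Condition (A) holds with $r=|z|$. To check (B), follow the phase $W(y,z)+W(z,x)$ along a line parallel to the $z_1$ axis. Its second derivative is at least $m/\tau$, so it is convex and eventually increases to infinity. Cut the increasing part into consecutive intervals on each of which the phase advances by $\pi/2$. Their lengths are non-increasing and have infinite sum. Every fourth interval, taken together, therefore also gives infinite length.

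The cuts can be placed so that on every fourth interval the phase, including the constant prefactor, is within $\pi/4$ of $\theta$. The two factors of $b$ change it by less than $\pi/12$, and $|a|$ is bounded below. Hence (B) holds with

$$
\kappa=\tfrac12,\qquad \mu=\infty. \tag{3.7}
$$

The infinite weight is the feature that prevents the Feynman integral from being an ordinary measure [12].

The same argument covers a scalar field on a finite spacetime lattice with a real polynomial action. Here $z$ denotes the interior fields, and we assume that the action depends on them for almost every $(x,y)$. Along almost every line parallel to a suitable axis, the action is then a non-constant polynomial, so it or its negative is eventually increasing and convex. No causal ordering of the sites is needed, provided the unrestricted sum defines a bounded operator $U$.

## IV. Information in the Paths of a Particle

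In this section the decoherence functional is (2.1) and the particle is that of Section III B. Let $\psi_l$ be a complete orthonormal set of eigenvectors of $\rho$, with eigenvalues $\pi_l$.

### A. Three times

Since $\mu=\infty$, there is no restriction on the kernels in (3.3). The classes can also be made exhaustive. Before building $c_\alpha$, assign to it all unused points in the ball of radius $\alpha$ in $(x,z,y)$. Their weight is bounded and has bounded support. Let $G_\alpha$ be their kernel, and run the construction for $F_\alpha-G_\alpha$. The weight used at each $(x,y)$ is finite at every stage, so the process continues, and every point is eventually assigned. Thus:

*Any infinite sequence of Hilbert–Schmidt operators is the sequence of class operators of a partition of the paths into regular classes, defined by positions at three times.*

Because the unrestricted integral converges only conditionally, the rule $\sum_\alpha C_\alpha=U$ is a condition to be imposed on the sequence. We satisfy it, with strong convergence, by choosing

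$$
C_l=U|\psi_l\rangle\langle\psi_l|. \tag{4.1}
$$

This set decoheres exactly and has probabilities $\pi_l$. A competitor $\tilde\rho$ in (2.3) must have diagonal elements $\pi_l$ in this basis. The entropy of a density matrix never exceeds that of its diagonal, so ${\cal S}(\tilde\rho)\le{\cal S}(\rho)$. This proves (1.3). The question "which eigenvector of $\rho$?" is exactly a question about which class contains the path.

### B. Two times

With positions at $0$ and $\tau$ only, a class operator has a kernel equal at each point to $K$ or to zero, so it can no longer be prescribed. Nevertheless:

*For every $\rho$ there is an exactly decoherent partition of the paths by positions at two times whose probabilities are reproduced by no other density matrix.*

The idea is to test $\rho$ with many small classes ending in disjoint regions, and to cancel the interference of each class with its complement.

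Now $U=e^{-iH\tau}$. Let $A$ range over the countably many finite unions of dyadic cubes, and let $P_A$ be the projection on $A$. For a Hermitian operator $\sigma$ of trace class, define

$$
p_\sigma(y,A)=\int_Adx\int_Adx'\,K(y,x)\,\sigma(x,x')\,\overline{K(y,x')}. \tag{4.2}
$$

This is real and continuous in $y$. Define also

$$
g(y,A)=\sum_l\pi_l\,(UP_A\psi_l)(y)\,\overline{(U\psi_l)(y)},\qquad J=g-p_\rho . \tag{4.3}
$$

The function $J(\cdot,A)$ is integrable, and

$$
\int dy\,J(y,A)={\rm Tr}(P_A\rho)-{\rm Tr}(P_A\rho P_A)=0. \tag{4.4}
$$

Consider a class consisting of the paths that start in $A_k$ and end in $Y_k$ for some $k$, where the $Y_k$ are finitely many disjoint bounded sets. Its operator is $C=\sum_kP_{Y_k}UP_{A_k}$, and

$$
{\rm Tr}(C\sigma C^\dagger)=\sum_k\int_{Y_k}\!dy\,p_\sigma(y,A_k),\qquad
D(C,U-C)=\sum_k\int_{Y_k}\!dy\,J(y,A_k). \tag{4.5}
$$

We first show that interference can always be cancelled. Call $y$ *good* if $\sum_l\pi_l|U\psi_l(y)|^2$ is finite and $y$ is a Lebesgue point of every $J(\cdot,A)$. Almost every $y$ is good, and at a good point $g$ is finitely additive in $A$. Let $L\subseteq\mathbb C$ be the real span of the values of $J$ at good points.

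The convex cone generated by these values is all of $L$. Otherwise some non-zero real linear functional on $L$ would be non-negative on them. By (4.4) it would vanish on $J$ almost everywhere, hence at every good point, and hence on $L$.

Choose a countable dense set ${\cal Y}$ of good points, and enumerate all pairs $(y_k,A_k)$ with $y_k\in{\cal Y}$. Write $J_k=J(y_k,A_k)$. By the last paragraph, we can make these choices so that $J_1,\dots,J_{n_0}$ already generate $L$ as a cone. For each $n\ge n_0$, the space

$$
N_n=\Bigl\{s\in\mathbb R^n:\ \sum_{k\le n}s_kJ_k=0\Bigr\} \tag{4.6}
$$

then contains a vector with all components positive. It therefore has a basis of such vectors. List the chosen basis vectors of all the $N_n$ in one sequence, in which each occurs infinitely often.

To the $j$th entry, $s\in N_n$, we associate a class $c_j$. Take balls of a common radius $\delta_j\le1/j$ about $y_1,\dots,y_n$. In them choose disjoint compact sets $Z_1,\dots,Z_n$ that avoid ${\cal Y}$, each filling at least a fraction $1/(2n)$ of its ball. The finitely many compact sets used at earlier stages also avoid ${\cal Y}$, so the new balls miss them if $\delta_j$ is small.

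The average $\hat J_k$ of $J(\cdot,A_k)$ over $Z_k$ lies in $L$ and tends to $J_k$ as $\delta_j\to0$. Since the $J_k$ span $L$, for small enough $\delta_j$ there are positive numbers $s'_k$ with

$$
|s'_k-s_k|\le1/j,\qquad\sum_ks'_k\hat J_k=0. \tag{4.7}
$$

Lyapunov's theorem [10] states that a finite non-atomic measure with values in $\mathbb R^d$ has convex range. For any sufficiently small $\epsilon_j>0$, it gives subsets $Y_k\subset Z_k$ of volume $\epsilon_js'_k$ on which $J(\cdot,A_k)$ has the same average $\hat J_k$. These sets and the $A_k$ define $c_j$. We take $\epsilon_j$ so small that $c_j$ has volume at most $4^{-j}$ in $(x,y)$. Since $K$ is bounded, the union of the $c_j$ is regular. Let $c_0$ be its complement.

Distinct classes $c_j$ with $j\ge1$ end in disjoint regions and are orthogonal. By (4.5) and (4.7),

$$
D(C_j,C_0)=D(C_j,U-C_j)=0.
$$

The partition therefore decoheres exactly.

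Suppose $\tilde\rho$ gives the same probabilities, and put $\sigma=\tilde\rho-\rho$. The first expression in (4.5) then vanishes for each $c_j$. Divide it by $\epsilon_j$ and let $j\to\infty$ through the occurrences of a fixed $s$. Continuity of $p_\sigma$ gives

$$
\sum_ks_k\,p_\sigma(y_k,A_k)=0.
$$

This holds on a basis of $N_n$, so $p_\sigma(y_k,A_k)$ is a real linear function of $J_k$ for $k\le n$. That function is fixed by the first $n_0$ pairs and so does not depend on $n$. Hence, for some complex $\lambda$,

$$
p_\sigma(y,A)={\rm Re}\,[\lambda J(y,A)]\qquad\text{for all }y\in{\cal Y}\text{ and all }A. \tag{4.8}
$$

Put $\Theta=\sigma+({\rm Re}\,\lambda)\rho$. Then (4.8) reads $p_\Theta={\rm Re}(\lambda g)$, which is additive in $A$. The cross term in (4.2) between any two disjoint dyadic cubes must therefore vanish. It follows that for almost every $(x,x')$,

$$
{\rm Re}\bigl[K(y,x)\,\Theta(x,x')\,\overline{K(y,x')}\bigr]=0 \tag{4.9}
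$$

for all $y\in{\cal Y}$, and by continuity for all $y$.

As $y$ moves in the direction of $x-x'$, the difference $W(y,x)-W(y,x')$ decreases at a rate of at least $m|x-x'|/2\tau$. The factors of $b$ are non-zero and have bounded phases. For $x\ne x'$ the phase of $K(y,x)\overline{K(y,x')}$ therefore takes every value, and (4.9) forces $\Theta=0$. Taking the trace gives ${\rm Re}\,\lambda=0$, so $\tilde\rho=\rho$, as claimed.

At one time the missing information is infinite, because the projection on any region of positive volume has infinite rank [1]. Two is thus the least number of times that gives (1.3) when ${\cal S}(\rho)$ is finite.

## V. Information in Generalized Quantum Theories

### A. A decoherent set that determines the decoherence functional

A general decoherence functional has no density matrix to diagonalize, and the weight $\mu$ may be finite. Neither is an obstacle. We shall prove:

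*Suppose that (A) and (B) hold. For every admissible $D$ there is a countable, exactly decoherent partition of the paths on which no other admissible functional agrees with $D$. Consequently, for every information measure,*

$$
S({\rm soh})=S_{\rm compl}={\cal S}(D), \tag{5.1}
$$

*and the minima are attained.*

We use the inner product viewpoint of [5]. In finite dimensions, an orthogonal set that spans all operators evidently determines $D$. What we need is an orthogonal set that spans densely, sums to $U$, and has all members but one small enough to be built from paths.

Let ${\cal V}$ be the Banach space of kernels with finite norm

$$
\|F\|_*={\rm ess\,sup}\,\frac{2|F|}{\kappa\mu}+\Bigl\|\frac{2F}{\kappa}\Bigr\|_{L^2}. \tag{5.2}
$$

This norm dominates the Hilbert–Schmidt and operator norms. Truncating a kernel to the set where $|F|$, $1/\kappa$ and $1/\mu$ are at most $n$ shows that ${\cal V}$ is dense in the Hilbert–Schmidt operators. Every bounded operator is a bounded limit of operators of finite rank, and therefore of elements of ${\cal V}$. By (3.3), any family with $\sum_\alpha\|F_\alpha\|_*\le1$ is realized by disjoint classes whose union is regular.

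The first step is to split a small branch $R_0$ off $U$. If every element of ${\cal V}$ orthogonal to $U$ is null, set $R_0=0$. Otherwise choose a non-null $B\in{\cal V}$ orthogonal to $U$. Since $D(U,U)=1$, continuity gives an $A\in{\cal V}$ with $D(U,A)\ne0$. Set

$$
R_0=\frac{D(U,B_\epsilon)}{D(B_\epsilon,B_\epsilon)}\,B_\epsilon,\qquad B_\epsilon=B+\epsilon A. \tag{5.3}
$$

For small $\epsilon>0$ this is non-null and has $\|R_0\|_*\le1/3$. In both cases $R_0$ is orthogonal to $Q=U-R_0$.

Let ${\cal V}_1$ be the subspace of ${\cal V}$ orthogonal to both $R_0$ and $Q$. Choose a sequence in ${\cal V}_1$ that is dense there in the Hilbert–Schmidt norm. Apply the Gram–Schmidt process without normalizing, subtracting projections only along non-null members and keeping the null ones. This gives mutually orthogonal $B_1,B_2,\dots\in{\cal V}_1$ with the same linear span. If $R_0=0$, all of them are null.

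The second step is to split $R_0$ repeatedly. Define

$$
C_n=u_nR_{n-1}+w_nB_n,\qquad R_n=R_{n-1}-C_n. \tag{5.4}
$$

If $B_n$ is null, take $u_n=0$ and any $w_n>0$. Otherwise take $0<u_n<1$ and

$$
w_n=\left[u_n(1-u_n)\,\frac{D(R_{n-1},R_{n-1})}{D(B_n,B_n)}\right]^{1/2}. \tag{5.5}
$$

The operator $R_{n-1}$ lies in the span of $R_0,B_1,\dots,B_{n-1}$, so it is orthogonal to $B_n$. In either case, therefore,

$$
D(C_n,R_n)=0,\qquad D(R_n,R_n)=(1-u_n)\,D(R_{n-1},R_{n-1}). \tag{5.6}
$$

The second relation ensures that $w_n>0$ at every step.

Both $R_{n-1}$ and $B_n$ are orthogonal to $Q$ and to the earlier $C$'s, so the same is true of $C_n$ and $R_n$. By taking $u_n$ small, or $w_n$ small in the null case, we arrange that $\|C_n\|_*\le2^{-n}/3$. Then $R_n$ converges in ${\cal V}$ to a limit $R_\infty$ with $\|R_\infty\|_*\le2/3$. The operators

$$
Q,\ R_\infty,\ C_1,\ C_2,\ \dots \tag{5.7}
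$$

are mutually orthogonal and sum to $U$.

The norms of $R_\infty,C_1,C_2,\dots$ add up to at most one. These operators are therefore realized by disjoint classes with regular union, and the complement of that union has operator $Q$. Thus (5.7) is an exactly decoherent partition of the paths.

It remains to show that this partition determines $D$. Suppose an admissible $\tilde D$ agrees with $D$ on (5.7). The two then agree on the norm-closed span ${\cal L}$ of these operators. That span contains $Q$ and every $R_n$. Since $w_n\neq0$, it contains every $B_n$, and hence all of ${\cal V}_1$.

Let $A$ be any bounded operator. Subtract a combination of $R_0$ and $Q$ to obtain an operator $A'$ orthogonal to both. Choose $A_k\in{\cal V}$ converging boundedly to $A'$. The linear map

$$
{\cal V}\ni F\ \longmapsto\ \bigl(D(F,R_0),\,D(F,Q)\bigr)\in\mathbb C^2 \tag{5.8}
$$

has kernel ${\cal V}_1$, and the images of the $A_k$ tend to zero. Its range is finite dimensional, so it has a continuous linear right inverse there. We can therefore move the $A_k$ into ${\cal V}_1$ by corrections that tend to zero in norm.

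Every bounded operator is thus a bounded limit of elements of ${\cal L}$, and continuity gives $\tilde D=D$. Equation (2.3) for this partition is then ${\cal S}(D)$, and (5.1) follows from (1.2).

### B. Final conditions and non-chronal regions

By (3.7), the result applies to the particle with any initial and final conditions, using positions at three times in an arbitrarily short interval. Evaluating (2.2) on operators of rank one shows that $D$ fixes $\rho^i$ and $\rho^f$ up to scale. One decoherent partition of paths therefore determines both boundary conditions, whether or not they commute or have degenerate eigenvalues.

Section V C of [1] contemplates an excess of $\log N$ in $S_{\rm compl}$ when $\rho^f=I$ in $N$ dimensions. There is no such excess, and in that case a direct check is available. Let $\{|\alpha\rangle\}$ diagonalize $\rho^i$, and let $\{|\beta\rangle\}$ be a basis with every $\langle\beta|\alpha\rangle\neq0$. The chains $|\beta\rangle\langle\beta|\alpha\rangle\langle\alpha|$ decohere and span all matrices, so they determine $D$.

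For the non-chronal theories, the operator $X$ can be absorbed as at the end of Section II. Equation (5.1) then holds for both functionals [8,9], provided the paths in some interval before or after the non-chronal region satisfy (A) and (B). No assumption that $X$ or $\rho$ is generic is needed.

## VI. Finite Configuration Spaces

Let there be $N\ge2$ configurations, and let $H$ be a Hermitian matrix in the configuration basis. We assume that the graph whose edges are its non-zero off-diagonal elements is connected. A path on $[0,T]$ jumps through sites $x=x_0,x_1,\dots,x_n=y$ at times $t_1<\dots<t_n$. Its amplitude, with respect to $dt_1\cdots dt_n$, is

$$
a=\prod_{k=1}^n\bigl(-iH_{x_kx_{k-1}}\bigr)\,\exp\Bigl(-i\int_0^Tdt\,H_{q(t)q(t)}\Bigr). \tag{6.1}
$$

This is the Dyson series read as a sum over paths [13]. It converges absolutely, so every measurable class is regular. Restricting the positions at given times reproduces the chains of projections. In our constructions, the paths with no jumps are placed in the complementary class. The other paths satisfy (A) with $r=t_1$.

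Call $H$ *exceptional* if the phases of the basis vectors can be chosen so that

$$
H=E\,I+i\Lambda,\qquad E\text{ real},\quad\Lambda\text{ real and antisymmetric}. \tag{6.2}
$$

Write ${\rm Re}\,\rho=(\rho+\bar\rho)/2$, with complex conjugation taken in that basis. We shall show:

*For every $T>0$, equation (5.1) holds for all admissible $D$ unless $H$ is exceptional. If $H$ is exceptional, then in usual quantum mechanics*

$$
S({\rm soh})={\cal S}({\rm Re}\,\rho). \tag{6.3}
$$

Fix $x$ and $y$. Let $\Phi$ be the closure of the set of phases $a/|a|$ of paths from $x$ to $y$ that have at least one jump and non-zero amplitude. The phase is continuous in the jump times, so each neighborhood of a point of $\Phi$ carries positive weight. A brief excursion from a site $q$ to a neighbor $q'$ and back multiplies $a$ by $-|H_{qq'}|^2$ and by a phase arbitrarily close to one. Hence $\Phi=-\Phi$.

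Suppose $\Phi$ contains $u$ and $v\ne\pm u$. Every direction then lies within a fixed acute angle of one of $\pm u,\pm v$, and (B) holds at $(x,y)$.

Otherwise $\Phi=\{\pm u\}$. Take a path that visits every site. Transferring time between two sites would rotate its phase continuously unless their diagonal elements were equal, so the diagonal of $H$ is constant. Inserting a closed loop of jumps shows that the product of the factors $-iH_{q'q}$ around any loop is real.

Now choose the basis phases to make these factors real on a spanning tree, as in the study of chiral quantum walks [14]. Every other edge closes a loop, so its factor is real too, and $H$ is exceptional. For all other $H$, condition (B) holds at every $(x,y)$ and Section V applies.

Next let $H$ be exceptional. By (6.1), every class operator is $e^{-iET}$ times a real matrix, so $C_\alpha^\dagger C_{\alpha'}$ is real. Replacing $\rho$ by $\bar\rho$ therefore conjugates $D(C_{\alpha'},C_\alpha)$. On a decoherent set these numbers are real, so ${\rm Re}\,\rho$ reproduces them. Thus $S({\rm soh})\ge{\cal S}({\rm Re}\,\rho)$.

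To attain this bound, let $P_1,\dots,P_N$ be real rank-one projections that diagonalize ${\rm Re}\,\rho$, with eigenvalues $\pi_k$. On the real span of the $UP_k$, the form $D$ is real, because $D(UP_k,UP_l)=\delta_{kl}\pi_k$. Take an orthogonal basis $B_1,\dots,B_{N-1}$ of the subspace orthogonal to $U$, and apply (5.4) and (5.5) with $R_0=U$.

The operators $C_1,\dots,C_{N-1},R_{N-1}$ are mutually orthogonal, sum to $U$, and have the same span as the $UP_k$. Each $C_n$ is $e^{-iET}$ times a real matrix that can be made as small as we please. Paths of both signs have positive weight between any two sites. The construction of Section III A, which here needs only these two directions, therefore realizes the $C_n$. The remaining paths realize $R_{N-1}$.

Any competitor $\tilde\rho$ now has ${\rm Tr}(\tilde\rho P_k)=\pi_k$, so its entropy is at most ${\cal S}({\rm Re}\,\rho)$. This proves (6.3).

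The difference between the two notions of complete information is thus

$$
S({\rm soh})-S_{\rm compl}={\cal S}\bigl(\tfrac12(\rho+\bar\rho)\bigr)-{\cal S}(\rho). \tag{6.4}
$$

This quantity is known as the relative entropy of imaginarity [15]. By the standard bounds on the entropy of a mixture, it lies between $0$ and $\log2$. It vanishes exactly when $\rho$ is real, and equals $\log2$ exactly when $\rho$ and $\bar\rho$ have orthogonal supports.

The simplest example is a spin with $H=\sigma_x$, whose paths are histories of $\sigma_z$. Conjugation in the rephased basis interchanges the two energy eigenstates. Each has zero entropy but has $S({\rm soh})=\log2$. Adding $h\sigma_z$ to $H$, for any $h\neq0$, removes the difference. Real hopping on any bipartite graph with constant diagonal is exceptional in the same way. Connes's examples are not specified in [1], so we cannot say whether they are of this kind.

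Finally, the operator formulation allows projections on any basis at each time. It includes the paths in a basis that rotates so as to make the effective Hamiltonian connected and non-exceptional. With sums of continuous chains admitted, as in [1], it follows that $S_{\rm compl}={\cal S}(D)$ for every admissible $D$ in every finite dimension.

## VII. Conclusions

For the systems treated here, restricting quantum theory to classes of paths costs no information, apart from at most one bit in the exceptional finite models. One exactly decoherent partition of the paths reaches the lower bound ${\cal S}(D)$, for any admissible boundary conditions and any information measure. In the usual quantum mechanics of a particle, the missing information drops from infinity at one time to the von Neumann entropy at two. At three times the eigenprojections of $\rho$ are themselves sums over classes of paths.

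The partitions we have used depend on the boundary conditions and are far from quasiclassical. Those of Sections IV B and V rely on exact values of small probabilities. All are allowed by the definition in [1], and their existence shows that configuration space form and exact decoherence together restrict a set of histories very little. We have not treated singular potentials, continuum field theories, or the gravitational sum over histories. In any regulated version of those theories with an admissible decoherence functional, (A) and (B) are sufficient for complete information to be available.

## References

[1] J. B. Hartle, "Spacetime information," Phys. Rev. D **51**, 1800 (1995); gr-qc/9409005.

[2] A. Kent, "Comment on 'Spacetime information'," Phys. Rev. D **56**, 2469 (1997).

[3] C. J. Isham and N. Linden, "Information-entropy and the space of decoherence functions in generalised quantum theory," quant-ph/9612035.

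[4] T. A. Brun and J. B. Hartle, "Entropy of classical histories," quant-ph/9808024.

[5] D. A. Craig, "The geometry of consistency: decohering histories in generalized quantum theory," quant-ph/9704031.

[6] F. Dowker, S. Johnston, and R. D. Sorkin, "Hilbert spaces from path integrals," arXiv:1002.0589.

[7] M. Gell-Mann and J. B. Hartle, "Time symmetry and asymmetry in quantum mechanics and quantum cosmology," gr-qc/9304023.

[8] J. B. Hartle, Phys. Rev. D **49**, 6543 (1994).

[9] A. Anderson, Phys. Rev. D **51**, 5707 (1995).

[10] A. A. Lyapunov, Izv. Akad. Nauk SSSR Ser. Mat. **4**, 465 (1940).

[11] D. Fujiwara, J. Analyse Math. **35**, 41 (1979); Duke Math. J. **47**, 559 (1980).

[12] R. H. Cameron, J. Math. and Phys. **39**, 126 (1960).

[13] The representation is due to V. P. Maslov and A. M. Chebotarev; see V. N. Kolokoltsov, Methodol. Comput. Appl. Probab. **1**, 349 (1999).

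[14] D. Lu *et al.*, "Chiral quantum walks," Phys. Rev. A **93**, 042302 (2016).

[15] S. Xue *et al.*, Quantum Inf. Process. **20**, 383 (2021); see also A. Hickey and G. Gour, J. Phys. A **51**, 414009 (2018).
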